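\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\bl}{\boldsymbol\lambda}
\newcommand{\bm}{\boldsymbol\mu}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\begin{document}
\title[Hecke algebras of type $G(r,p,n)$]{Simple modules of Hecke algebras of
type $G(r,p,n)$ in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the simple modules of the cyclotomic Hecke algebra of type
$G(r,p,n)$ over any algebraically closed field. The new case is that of
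characteristic dividing $p$, which contains type $D_n$ in characteristic $2$.
For $q\ne1$, we also count the simple modules and show that the decomposition
matrix has a unitriangular basic set.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Ar}, Ariki realizes the Hecke algebra $\cH_{r,p,n}$ of the complex
reflection group $G(r,p,n)$ as a subalgebra of index $p$ in an Ariki--Koike
algebra. The Iwahori--Hecke algebra of type $D_n$ is the case $r=p=2$. The
simple modules of Ariki--Koike algebras are known over every field
\cite{AM,G}. To classify those of $\cH_{r,p,n}$, one has to decide into how
many summands each of them splits on restriction.

Suppose that the characteristic $\ell$ of the field does not divide $p$. Then
the subalgebra is the fixed point algebra of an automorphism of order $p$, and
the number of summands is the order of the stabilizer of the module. This is
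the basis of the classification by Geck \cite{Ge} and Hu \cite{Hu1} in type
$D_n$ for $\ell\ne2$, by Genet and Jacon \cite{GJ} for $G(r,p,n)$ over $\C$,
and by Hu \cite{Hu2} for $G(r,p,n)$ and all $\ell\nmid p$.

When $\ell$ divides $p$, there are too few roots of unity for this method. In
type $D_n$ and characteristic $2$, for instance, the automorphism is the
identity, although some simple modules split and others do not. To our
knowledge this case has remained open, and we settle it in this article.

The answer does not refer to the characteristic. Let $q\ne1$. A simple module
$L$ of the Ariki--Koike algebra is labelled by an aperiodic multisegment. Let
$P_l(z)$ be the monic polynomial whose roots, with multiplicity, are the end
points of the segments of length $l$. We show that the restriction of $L$ is
a direct sum of
$$
\max\{\,k \mid k \text{ divides } p \text{ and } P_l(z)\in K[z^k]
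\text{ for all } l\,\}
$$
pairwise non-isomorphic simple modules, where $K$ is the ground field. For a
suitable ordering of the parameters, this number is the order of the
stabilizer of the FLOTW multipartition of $L$ in a cyclic group of order $p$
(Theorem \ref{classification}). We deduce a closed formula for the number of
simple modules (Theorem \ref{count}). We also prove that the decomposition
matrix has a unitriangular basic set (Theorem \ref{basic}), which extends the
result of \cite{GJ} to all characteristics.

The proof replaces the automorphism by the grading that it would define. A
module splits into at least $k$ pieces, permuted cyclically, when it carries
a $\Z/k\Z$-grading. If $k$ is a power of $\ell$, the functors of the modular
branching rule preserve such gradings. We can therefore follow a grading along
the strings of the crystal, and we find that it exists exactly when the length
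of each string removed is divisible by $k$.

Two earlier results are of the same kind. Benson \cite{Be} determined the
simple modules of symmetric groups that split over the alternating group in
characteristic $2$. Kleshchev and Tiep \cite{KT} solved the corresponding
problem for $SL_n(q)\subseteq GL_n(q)$, where the answer is also a divisibility
condition and also leads to a unitriangular basic set. We do not use these
results, but our basic set is modelled on theirs.

Section 2 collects the facts that we need on Clifford theory and crystals.
Section 3 determines the gradings on simple modules of the affine Hecke
algebra. Section 4 contains the classification and the counting formula,
section 5 the basic set, and section 6 the explicit statements for type $D_n$.

\section{Preliminaries}

Let $K$ be an algebraically closed field of characteristic $\ell\ge0$. For a
positive integer $k$ we write $k=k'k''$, where $k''$ is the largest power of
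$\ell$ dividing $k$, and $k''=1$ if $\ell=0$. The group
$\mu_k(K)=\{\zeta\in K\mid \zeta^k=1\}$ is cyclic of order $k'$. We fix
$q\in K^\times$ of multiplicative order $e\le\infty$, and we assume $q\ne1$
except in subsection \ref{qone}. Modules are finite dimensional unless stated
otherwise.

\subsection{Hecke algebras}
The affine Hecke algebra $H_n$ is generated by $T_1,\dots,T_{n-1}$ and by
commuting invertible elements $X_1,\dots,X_n$. The $T_i$ satisfy the braid
relations, and
$$
(T_i-q)(T_i+1)=0,\quad T_iX_iT_i=qX_{i+1},\quad
T_iX_j=X_jT_i\ \ (j\ne i,i+1).
$$
Symmetric Laurent polynomials in the $X_j$ are central. We grade $H_n$ by
$\deg T_i=0$ and $\deg X_j=1$.

Let $r=pd$ and $Q_1,\dots,Q_d\in K^\times$, and put
$$
F(X)=(X^p-Q_1)\cdots(X^p-Q_d).
$$
For $n\ge1$, the Ariki--Koike algebra $\cH_n^F=H_n/(F(X_1))$ inherits a
$\Z/p\Z$-grading.

\begin{defn}
The \emph{Hecke algebra of type $G(r,p,n)$} is the degree zero part
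$\cH_{r,p,n}$ of $\cH_n^F$. We write $\Res$ for restriction to it.
\end{defn}

This is the subalgebra considered in \cite{Ar}, namely the one generated by
$X_1^p$, $T_1'=X_1^{-1}T_1X_1$ and $T_1,\dots,T_{n-1}$. Indeed, put
$Z=X_1^{-1}X_2=q^{-1}T_1'T_1$. Then $X_1^{-1}T_1'X_1=ZT_1Z^{-1}$, so $X_1$
normalizes that subalgebra, which must then be the whole degree zero part.
For $F=X^2-1$ and $p=2$ we obtain the Iwahori--Hecke algebra of type $D_n$.

\subsection{Clifford theory}
For $\zeta\in K^\times$ and an $H_n$-module $M$, let $M^\zeta$ be the module
in which the action of every $X_j$ is multiplied by $\zeta$. We say that $M$
is \emph{$k$-gradable} if it has a $\Z/k\Z$-grading compatible with the grading
of $H_n$. The next lemma is standard. We prove it because we need it without
any assumption on $\ell$.

\begin{lem}\label{clifford}
Let $L$ be a simple $\cH_n^F$-module.
\begin{enumerate}
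\item $\Res L$ is a direct sum of pairwise non-isomorphic simple modules,
which $X_1$ permutes cyclically. Their number $\kappa(L)$ divides $p$.
\item Every simple $\cH_{r,p,n}$-module occurs in some $\Res L$. The modules
$\Res L$ and $\Res\tilde L$ have a common summand if and only if
$\tilde L\simeq L^\zeta$ for some $\zeta\in\mu_p(K)$, and then they are
isomorphic.
\item A divisor $k$ of $p$ divides $\kappa(L)$ if and only if $L$ is
$k$-gradable.
\item $\kappa(L)'$ is the order of the stabilizer of $L$ in $\mu_p(K)$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $A=\cH_n^F$, $A_0=\cH_{r,p,n}$ and $X=X_1$, so that
$A=\bigoplus_{j=0}^{p-1}X^jA_0$. Let $V$ be a simple $A_0$-module, and let
$\kappa$ be the least positive integer such that $V$ is isomorphic to its
conjugate by $X^\kappa$. Then $\kappa$ divides $p$. Choose a linear bijection
$\phi$ of $V$ with $\phi(av)=X^\kappa aX^{-\kappa}\phi(v)$ for $a\in A_0$. By
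Schur's lemma we may rescale $\phi$ so that $\phi^{p/\kappa}=X^p$ on $V$.

The formula $t(a\otimes v)=aX^\kappa\otimes\phi^{-1}(v)$ defines an
endomorphism of $M=A\otimes_{A_0}V$, and $M$ is free over
$K[t]/(t^{p/\kappa}-1)$. Hence $M$ is filtered by the modules
$M_\omega=M/(t-\omega)M$ with $\omega^{p/\kappa}=1$. The restriction of
$M_\omega$ is $\bigoplus_{0\le j<\kappa}X^j\otimes V$. These summands are
pairwise non-isomorphic and $X$ permutes them cyclically, so $M_\omega$ is
simple. By Frobenius reciprocity, the $M_\omega$ are exactly the simple modules
whose restriction contains $V$. For $\zeta\in\mu_p(K)$, the map
$X^j\otimes v\mapsto\zeta^jX^j\otimes v$ is an isomorphism $M\to M^\zeta$ that
rescales $t$ by $\zeta^\kappa$. Thus the $M_\omega$ form a single orbit under
$\mu_p(K)$. This proves (1) and (2).

Let $V\subseteq\Res L$ be simple. If $k$ divides $\kappa$, we grade $L$ by
putting $X^jV$ in degree $j$. Conversely, the components of a
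$\Z/k\Z$-grading are $A_0$-submodules, and $V$ lies in one of them by (1). As
$X^\kappa V=V$, we see that $k$ divides $\kappa$. This proves (3).

Let $k$ divide $p'$ and let $\zeta$ have order $k$. A $\Z/k\Z$-grading gives an
isomorphism $L\to L^\zeta$, which is multiplication by $\zeta^j$ in degree
$j$. Conversely, an isomorphism $L\to L^\zeta$ can be rescaled to have $k$-th
power $1$, and then its eigenspaces form a grading. So (4) follows from (3).
\end{proof}

\subsection{The crystal of multisegments}
Let $\mathfrak g$ be the Kac--Moody algebra whose diagram has vertex set
$K^\times$ and an edge from $c$ to $cq$ for every $c$. Its components
correspond to the cosets of $\langle q\rangle$ and have type $A^{(1)}_{e-1}$
or $A_\infty$. Its crystals are restricted products over these components, so
the results quoted below, which are usually stated for one coset, apply
componentwise.

\begin{defn}
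The \emph{segment} $(l;c]$ of length $l\ge1$ and tail $c\in K^\times$ is the
sequence $cq^{1-l},\dots,cq^{-1},c$. A \emph{multisegment} is a finite formal
sum of segments, and its \emph{size} is the sum of their lengths. It is
\emph{aperiodic} if there is no pair $(l,c)$ such that it contains $(l;cq^j]$
for all $j\in\Z$. To \emph{shorten} $(l;c]$ is to replace it by
$(l-1;cq^{-1}]$, or to delete it if $l=1$.
\end{defn}

The \emph{$c$-word} of a multisegment $\psi$ has a letter $R$ for each segment
with tail $c$ and a letter $A$ for each segment with tail $cq^{-1}$. The letters
are listed by increasing length, with $R$ before $A$ when the lengths agree.
We cancel adjacent pairs $RA$ as long as possible. The following is
\cite[Theorem 4.1]{LTV}, written as a signature rule.

\begin{thm}\label{LTV}
The aperiodic multisegments realize the crystal $B(\infty)$ of $\mathfrak g$.
The number $\epsilon_c(\psi)$ is the number of letters $R$ that survive in the
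$c$-word, and $\tilde e_c$ shortens the segment of the leftmost of them. In
particular, $\tilde e_c^{\max}\psi=\tilde e_c^{\,\epsilon_c(\psi)}\psi$ is
obtained by shortening the segments of all the surviving letters $R$.
\end{thm}

\subsection{Simple modules of the affine Hecke algebra}
For an $H_n$-module $M$, let $\Delta_{c,m}M$ be the simultaneous generalized
$c$-eigenspace of $X_{n-m+1},\dots,X_n$. It is a module for
$H_{n-m}\otimes H_m$. For a simple module $L$, let $\epsilon_c(L)$ be the
largest $m$ with $\Delta_{c,m}L\ne0$, and let $\tilde e_cL$ be the socle of the
$H_{n-1}$-module $\Delta_{c,1}L$. The \emph{Kato module} $L(c^m)$ is the
$H_m$-module induced from the character $X_j\mapsto c$ of
$K[X_1^{\pm1},\dots,X_m^{\pm1}]$. It is free of rank one over the finite Hecke
algebra, so it has dimension $m!$.

The next theorem holds in every characteristic. Part (1) is due to Kato
\cite{Kat}, and the rest to Grojnowski and Vazirani \cite{G,GV}. See also
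\cite{LV}, which applies through the isomorphism of \cite{BK}.

\begin{thm}\label{GV}
\begin{enumerate}
\item $L(c^m)$ is simple. It is the only simple $H_m$-module on which $c$ is
the only eigenvalue of each $X_j$.
\item Let $L$ be simple, $\epsilon=\epsilon_c(L)$ and
$L^0=\tilde e_c^{\,\epsilon}L$. Then $L$ is a quotient of
$N=\Ind_{H_{n-\epsilon}\otimes H_\epsilon}^{H_n}(L^0\boxtimes L(c^\epsilon))$,
and
$$
\Delta_{c,\epsilon}L\simeq\Delta_{c,\epsilon}N\simeq L^0\boxtimes L(c^\epsilon).
$$
\item $\epsilon_c(L)$ is the size of the largest Jordan block of $X_n$ on $L$
with eigenvalue $c$.
\item The simple $H_n$-modules, for $n\ge0$, form a crystal isomorphic to
$B(\infty)$. Those that factor through the algebras $\cH_n^F$ form the image
of the highest weight crystal $B(\Lambda)$, where
$\Lambda=\sum_c m_c(F)\Lambda_c$ and $m_c(F)$ is the multiplicity of $c$ as a
root of $F$.
\end{enumerate}
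\end{thm}

We write $L(\psi)$ for the simple module that corresponds to the aperiodic
multisegment $\psi$. Let $\zeta\psi$ be obtained by multiplying every tail by
$\zeta$. Both $L\mapsto L^\zeta$ and $\psi\mapsto\zeta\psi$ carry $\tilde e_c$
to $\tilde e_{\zeta c}$. Therefore
\begin{equation}\label{twist}
L(\psi)^\zeta\simeq L(\zeta\psi).
\end{equation}

\section{Gradings on simple modules}

\subsection{The statement}

\begin{defn}
A multisegment $\psi$ is \emph{divisible by $m$} if the multiplicity of every
segment in $\psi$ is divisible by $m$. It is \emph{$k$-invariant} if it is
divisible by $k''$ and $\zeta\psi=\psi$ for all $\zeta\in\mu_k(K)$.
\end{defn}

The polynomial $z^k-c^k$ has the roots $\zeta c$, for $\zeta\in\mu_k(K)$, each
with multiplicity $k''$. Hence $\psi$ is $k$-invariant exactly when all the
polynomials $P_l(z)=\prod_{(l;c]\in\psi}(z-c)$ lie in $K[z^k]$.

\begin{thm}\label{main}
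Suppose that $\ell>0$ and that $m$ is a power of $\ell$. Then $L(\psi)$ is
$m$-gradable if and only if $\psi$ is divisible by $m$.
\end{thm}

Together with Lemma \ref{clifford}(3), (4) and \eqref{twist}, this gives the
formula announced in the introduction.

\begin{cor}\label{kappa}
If $L(\psi)$ is an $\cH_n^F$-module, then a divisor $k$ of $p$ divides
$\kappa(L(\psi))$ if and only if $\psi$ is $k$-invariant.
\end{cor}

\subsection{Two lemmas}
The first lemma is a form of Kashiwara's similarity of crystals \cite{Kas}.

\begin{lem}\label{similar}
Let $\psi$ be aperiodic, $c\in K^\times$ and $m\ge1$. Then $\psi$ is divisible
by $m$ if and only if $m$ divides $\epsilon_c(\psi)$ and
$\tilde e_c^{\max}\psi$ is divisible by $m$.
\end{lem}
\begin{proof}
A multisegment $\chi$ is aperiodic if and only if its $m$-fold sum
$m\cdot\chi$ is. The $c$-word of $m\cdot\chi$ is that of $\chi$ with every
letter repeated $m$ times, and the same holds after cancellation. By Theorem
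\ref{LTV},
$$
\epsilon_c(m\cdot\chi)=m\,\epsilon_c(\chi),\qquad
\tilde e_c^{\max}(m\cdot\chi)=m\cdot\tilde e_c^{\max}\chi .
$$
This proves the necessity. Conversely, suppose that $\epsilon_c(\psi)=ma$ and
$\tilde e_c^{\max}\psi=m\cdot\chi^0$. Then $\epsilon_c(\chi^0)=0$. Put
$\chi=\tilde f_c^{\,a}\chi^0$. The elements $\psi$ and $m\cdot\chi$ have the
same $\epsilon_c$ and the same image under $\tilde e_c^{\max}$, so they are
equal.
\end{proof}

\begin{lem}\label{kato}
Let $m$ be a power of $\ell$ that divides $\epsilon$. Then $L(c^\epsilon)$ is
$m$-gradable.
\end{lem}
\begin{proof}
Induce the character $T_i\mapsto q$ of the finite Hecke algebra to
$H_\epsilon$. We obtain an infinite dimensional graded module $P$, which is
free of rank one over $K[X_1^{\pm1},\dots,X_\epsilon^{\pm1}]$. Consider the
central elements
$$
z_j=s_j(X_1,\dots,X_\epsilon)-\binom{\epsilon}{j}c^j\qquad(1\le j\le\epsilon),
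$$
where $s_j$ is the $j$-th elementary symmetric polynomial. In $K[x]$ we have
$(1+x)^\epsilon=(1+x^m)^{\epsilon/m}$, so the binomial coefficient vanishes
unless $m$ divides $j$. Hence every $z_j$ is homogeneous for the
$\Z/m\Z$-grading, and $\overline P=P/\sum_jz_jP$ is $m$-gradable.

The Laurent polynomial ring is free of rank $\epsilon!$ over its symmetric
part, so $\dim\overline P=\epsilon!$. On $\overline P$ we have
$\prod_j(x-X_j)=(x-c)^\epsilon$, so $c$ is the only eigenvalue of each $X_j$.
By Theorem \ref{GV}(1), $\overline P\simeq L(c^\epsilon)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We begin with an observation that uses the hypothesis on $m$. Since
$X_j^m-c^m=(X_j-c)^m$, the generalized eigenspaces of $X_j$ are those of
$X_j^m$, and $X_j^m$ has degree $0$ in $\Z/m\Z$. Consequently:
\begin{quote}
$(*)$ In a $\Z/m\Z$-graded $H_n$-module, the simultaneous generalized
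eigenspaces of $X_1,\dots,X_n$ are graded subspaces.
\end{quote}

We argue by induction on the size $n$ of $\psi$, the case $n=0$ being trivial.
Put $L=L(\psi)$ and choose $c$ such that $\epsilon=\epsilon_c(L)$ is positive.
Let $\psi^0=\tilde e_c^{\max}\psi$ and $L^0=L(\psi^0)$.

Suppose that $L$ is $\Z/m\Z$-graded. By $(*)$ and Theorem \ref{GV}(2),
$$
\Delta=\Delta_{c,\epsilon}L\simeq L^0\boxtimes L(c^\epsilon)
$$
is a graded $H_{n-\epsilon}\otimes H_\epsilon$-module. The element
$X_{n-\epsilon+1}\cdots X_n$ has degree $\epsilon$ and acts on $\Delta$ as the
nonzero scalar $c^\epsilon$. Hence $m$ divides $\epsilon$. Next, let
$$
\Delta'=\{v\in\Delta\mid T_iv=qv\ \text{ for } n-\epsilon<i<n\}.
$$
The $T_i$ have degree $0$, so $\Delta'$ is a graded $H_{n-\epsilon}$-module.
The Kato module is the regular module of the finite Hecke algebra, in which
the common $q$-eigenspace of the $T_i$ is the line spanned by $\sum_wT_w$. Thus
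$\Delta'\simeq L^0$, and $L^0$ is $m$-gradable. By induction $\psi^0$ is
divisible by $m$, and by Lemma \ref{similar} so is $\psi$.

Suppose conversely that $\psi$ is divisible by $m$. By Lemma \ref{similar},
$m$ divides $\epsilon$ and $\psi^0$ is divisible by $m$. Then $L^0$ is
$m$-gradable by induction, and $L(c^\epsilon)$ is $m$-gradable by Lemma
\ref{kato}. Hence the induced module $N$ of Theorem \ref{GV}(2) is graded. Let
$\pi$ be the projection of $N$ onto $\Delta_{c,\epsilon}N$ along the other
generalized eigenspaces. It preserves degrees by $(*)$. Therefore
$$
N'=\{v\in N\mid \pi(hv)=0\ \text{ for all homogeneous } h\in H_n\}
$$
is a graded submodule. It is the largest submodule of $N$ that is killed by
$\Delta_{c,\epsilon}$. Now $\Delta_{c,\epsilon}N$ is simple and generates $N$,
so every proper submodule of $N$ is killed by $\Delta_{c,\epsilon}$. Thus $N'$
is the unique maximal submodule, and $L\simeq N/N'$ is $m$-gradable. \qed

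\section{Simple modules of $\cH_{r,p,n}$}

\subsection{FLOTW multipartitions}
Let $C$ be the group of complex $p$-th roots of unity, and write
$C=C'\times C''$ with $|C'|=p'$ and $|C''|=p''$. Fix a ring homomorphism
$\theta$ to $K$ from the subring of $\C$ generated by $C$. It maps $C'$
isomorphically onto $\mu_p(K)$ and is trivial on $C''$. Choose $v_j\in K$ with
$v_j^p=Q_j$, and put
$$
I=\{1,\dots,d\}\times C,\qquad c_{(j,\xi)}=\theta(\xi)v_j .
$$
Then $F=\prod_{i\in I}(X-c_i)$. A \emph{multipartition} is a family
$\bl=(\lambda^{(i)})_{i\in I}$ of partitions. The group $C$ acts on $I$ by
translation, and hence on multipartitions. We write $C_{\bl}$ for the
stabilizer of $\bl$.

The fibre $I_c=\{i\in I\mid c_i=c\}$ is a union of free $C''$-orbits. We fix a
total order on each fibre such that
\begin{itemize}
\item[(a)] the orbits of every subgroup of $C''$ are intervals, and
\item[(b)] the elements of $C'$ preserve the orders.
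\end{itemize}
We can satisfy (a) because the subgroups of $C''$ form a chain. We can then
satisfy (b) because $\mu_p(K)$ acts freely on $K^\times$.

The node in row $j$ and column $l$ of $\lambda^{(i)}$ has \emph{residue}
$c_iq^{l-j}$. The residues along a row form a segment, and we denote the sum of
the segments of all rows of $\bl$ by $\psi(\bl)$.

For a coset $c\langle q\rangle$ that contains a root of $F$, list the indices
$i$ with $c_i$ in this coset as $i_0,\dots,i_{s-1}$. We do this so that
$c_{i_t}=cq^{a_t}$ with $a_0\le\dots\le a_{s-1}<a_0+e$, and so that each fibre
appears in its chosen order. If $e<\infty$, we extend the list to all $t\in\Z$
by $i_{t+s}=i_t$ and $a_{t+s}=a_t+e$.

\begin{defn}
A multipartition $\bl$ is \emph{FLOTW} if $\psi(\bl)$ is aperiodic and, for
each coset and any two consecutive terms of its list,
\begin{equation}\label{cyl}
\lambda^{(i_t)}_j\ \ge\ \lambda^{(i_{t+1})}_{j+a_{t+1}-a_t}\qquad(j\ge1).
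\end{equation}
We denote the set of FLOTW multipartitions of $n$ by $\Phi_n$.
\end{defn}

The definition does not depend on the starting point of the lists, so $\Phi_n$
is stable under $C'$ by (b). The two rows compared in \eqref{cyl} begin with
the same residue.

Foda, Leclerc, Okado, Thibon and Welsh showed that the FLOTW multipartitions
realize $B(\Lambda)$ \cite{FLOTW}. Ariki, Jacon and Lecouvey proved that
$\bl\mapsto\psi(\bl)$ is the embedding of $B(\Lambda)$ into $B(\infty)$
\cite[\S5]{AJL}. For $e=\infty$, the statements in a fixed size are those for
large finite $e$. By Theorem \ref{GV}(4), we have the following.

\begin{thm}\label{AJL}
The map $\bl\mapsto L(\psi(\bl))$ is a bijection from $\Phi_n$ to
$\Irr\cH_n^F$.
\end{thm}

\subsection{The classification}

\begin{lem}\label{stab}
Let $\bl\in\Phi_n$ and let $k$ divide $p$. Then $\psi(\bl)$ is $k$-invariant if
and only if $k$ divides $|C_{\bl}|$.
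\end{lem}
\begin{proof}
We may treat $k'$ and $k''$ separately. For $\xi\in C'$ we have
$\psi(\xi\bl)=\theta(\xi)\psi(\bl)$, and $\psi$ is injective on $\Phi_n$. This
settles the case of $k'$.

Let $m=k''$. Fix a coset $c\langle q\rangle$ and an integer $h$, and put
$$
u_t=\lambda^{(i_t)}_{a_t-h+1}\qquad\text{for all $t$ with }a_t\ge h .
$$
This sequence lists, once each, the lengths of the rows that begin with the
residue $cq^h$, including the empty rows. It is weakly decreasing by
\eqref{cyl}. So the segments of $\psi(\bl)$ beginning with $cq^h$ all have
multiplicity divisible by $m$ if and only if $(u_t)$ is constant on its
successive blocks of $m$ terms. The range of $t$ starts at the beginning of a
fibre, so by (a) these blocks are orbits of the subgroup of order $m$ of $C''$.
Letting the coset and $h$ vary, we see that $\psi(\bl)$ is divisible by $m$ if
and only if this subgroup fixes $\bl$.
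\end{proof}

Lemma \ref{clifford}, Corollary \ref{kappa}, Theorem \ref{AJL} and Lemma
\ref{stab} now give the classification.

\begin{thm}\label{classification}
Let $K$ have any characteristic and let $q\ne1$. For $\bl\in\Phi_n$, the module
$\Res L(\psi(\bl))$ is a direct sum of $|C_{\bl}|$ simple modules. As $\bl$
runs through representatives of the $C'$-orbits on $\Phi_n$, these summands
form a complete set of pairwise non-isomorphic simple $\cH_{r,p,n}$-modules.
\end{thm}

\begin{exmp}
Let $\ell=2$, $r=p=4$ and $Q_1=1$. Order $I=C$ as
$1,-1,\sqrt{-1},-\sqrt{-1}$. An FLOTW multipartition has the form
$(\alpha,\beta,\gamma,\delta)$ with
$\alpha\supseteq\beta\supseteq\gamma\supseteq\delta$. Its module splits into
four summands if $\alpha=\delta$, and into two if
$\alpha=\beta\ne\gamma=\delta$. Otherwise it remains simple.
\end{exmp}

\subsection{The number of simple modules}
Let $N(q,F,n)=|\Irr\cH_n^F|$. Its generating function is the principally
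specialized character of the integrable module of highest weight $\Lambda$
\cite{AM}. For a divisor $k$ of $p$, define $F_k$ by $F(X)=F_k(X^k)$, and put
$$
J(k)=\varphi(k'')\,(k')^2\prod_{t}(1-t^{-2}).
$$
Here $\varphi$ is Euler's function and $t$ runs through the primes dividing
$k'$.

\begin{thm}\label{count}
For $q\ne1$ and $n\ge1$,
$$
|\Irr\cH_{r,p,n}|=\frac1{p'}\sum_{k}J(k)\,N(q^k,F_k,n/k),
$$
where $k$ runs through the common divisors of $p$ and $n$ with $q^k\ne1$.
\end{thm}
\begin{proof}
The orbit of a simple module $L$ under $\mu_p(K)$ has $p'/\kappa(L)'$ elements,
and $\sum_{k\mid\kappa}J(k)=\kappa\kappa'$. By Lemma \ref{clifford},
$$
|\Irr\cH_{r,p,n}|=\frac1{p'}\sum_L\kappa(L)\kappa(L)'
=\frac1{p'}\sum_{k\mid p}J(k)\,\#\{L\mid k\text{ divides }\kappa(L)\}.
$$
To count these sets, we use the automorphism $\sigma$ of $H_n$ given by
$X_j\mapsto X_{n+1-j}$ and $T_i\mapsto-qT_{n-i}^{-1}$. It preserves degrees and
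commutes with the twists by $\zeta$. By Theorem \ref{GV}(3), the simple
$\cH_n^F$-modules are the $\sigma$-twists of the modules $L(\psi)$ with $\psi$
of size $n$ and
\begin{equation}\label{bound}
\epsilon_c(\psi)\le m_c(F)\qquad\text{for all }c\in K^\times.
\end{equation}
By Theorem \ref{main} and Lemma \ref{clifford}, $k$ divides $\kappa$ for such
a module if and only if $\psi$ is $k$-invariant.

If $q^k=1$, then $q\in\mu_k(K)$, so no nonzero $k$-invariant multisegment is
aperiodic. Suppose that $q^k\ne1$. To a $k$-invariant $\psi$ we attach a
multisegment $\chi$ for the parameter $q^k$ by the rule
$$
\text{multiplicity of $(l;c]$ in $\psi$}
=k''\cdot\bigl(\text{multiplicity of $(l;c^k]$ in $\chi$}\bigr).
$$
This is a bijection onto all multisegments for $q^k$. It divides the size by
$k$, and $\psi$ is aperiodic if and only if $\chi$ is. The $c$-word of $\psi$
is the $c^k$-word of $\chi$ with each letter repeated $k''$ times. Hence
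$\epsilon_c(\psi)=k''\epsilon_{c^k}(\chi)$. We also have
$m_c(F)=k''m_{c^k}(F_k)$. So \eqref{bound} for $\psi$ and $F$ is equivalent to
\eqref{bound} for $\chi$ and $F_k$. The number of solutions is
$N(q^k,F_k,n/k)$ if $k$ divides $n$, and zero otherwise.
\end{proof}

\subsection{The case $q=1$}\label{qone}
Here $H_n$ is the group algebra of $\Z\wr\mathfrak S_n$. The $X_j$ act
semisimply on a simple module, because their simultaneous eigenvectors span a
submodule. By the usual theory of wreath products, the simple
$\cH_n^F$-modules are labelled by families of $\ell$-regular partitions of total
size $n$, indexed by the distinct roots of $F$. Lemma \ref{clifford} still
holds, and the next statement completes the classification.

\begin{prop}
If $q=1$, then $\kappa(L)$ is the order of the stabilizer in $\mu_p(K)$ of the
family that labels $L$.
\end{prop}
\begin{proof}
By Lemma \ref{clifford}, it is enough to show that $L$ is not $\ell$-gradable
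when $\ell>0$. Suppose that it is. An eigenspace of $X_1$ is also an eigenspace
of $X_1^\ell$, so it is graded. On it, the element $X_1$ of degree $1$ acts as
a nonzero scalar, which is impossible.
\end{proof}

\section{A unitriangular basic set}

\subsection{The statement}
Let $\mathbb K$ be an algebraic closure of
$\mathbb Q(\mathbf q,\mathbf v_1,\dots,\mathbf v_d)$, where the bold letters
are indeterminates. The \emph{generic algebras} are the algebras of section 2
over $\mathbb K$ with parameters $\mathbf q$ and $\mathbf v_j^p$. The generic
Ariki--Koike algebra is semisimple, and its simple modules $S^{\bl}$ are
labelled by all multipartitions of $n$ \cite{AK}. The module $S^{\bl}$ has a
basis indexed by the standard tableaux of shape $\bl$. On this basis the $X_j$
act diagonally, by the generic residues of the nodes containing $j$. In
particular $(S^{\bl})^\xi\simeq S^{\xi\bl}$ for $\xi\in C$, and by Lemma
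\ref{clifford} the module $\Res S^{\bl}$ has $|C_{\bl}|$ simple summands.

Extend $\theta$ by $\mathbf q\mapsto q$ and $\mathbf v_j\mapsto v_j$, and then
to a valuation ring of $\mathbb K$. Reduction of lattices defines decomposition
maps $V\mapsto\overline V$ between Grothendieck groups. They commute with
$\Res$, with conjugation by $X_1$ and with twisting.

Let $\mathcal B$ be the set of isomorphism classes of simple summands of the
modules $\Res S^{\bl}$ with $\bl\in\Phi_n$. For such a summand $V$, put
$$
b(V)=b(\bl)=\sum_{i,j}\binom{\lambda^{(i)}_j+1}{2}.
$$
This is well defined, because $b$ is constant on $C$-orbits.

\begin{thm}\label{basic}
Let $K$ have any characteristic and let $q\ne1$. There is a bijection
$V\mapsto E^V$ from $\mathcal B$ to $\Irr\cH_{r,p,n}$ such that
$$
\overline V=[E^V]+\sum_{b(V')>b(V)}d_{V,V'}\,[E^{V'}]
\qquad(d_{V,V'}\in\Z_{\ge0}).
$$
In particular, the decomposition map of $\cH_{r,p,n}$ is surjective.
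\end{thm}

\subsection{Ariki--Koike algebras}
For Ariki--Koike algebras, unitriangularity is due to Jacon \cite{Ja} in
characteristic zero and to Bowman \cite{Bo} in general. We need it for the
$C$-invariant function $b$, so we include a proof. It combines Jacon's
monomials with the generic extensions of \cite{Re,DDX}.

For a multisegment $\psi$, $t\ge0$ and $x\in K^\times$, let $\rho_{t,x}(\psi)$
be the number of terms equal to $x$ in the segments of $\psi$ that are preceded
in their segment by at least $t$ terms. For $t\ge1$,
\begin{equation}\label{rho}
\rho_{t-1,xq^{-1}}(\psi)-\rho_{t,x}(\psi)
=\#\{\text{segments with tail $xq^{-1}$ and length $\ge t$}\}.
\end{equation}
So these numbers determine $\psi$, and we obtain a partial order by writing
$\psi'\le\psi$ when $\rho_{t,x}(\psi')\le\rho_{t,x}(\psi)$ for all $t$ and $x$.
Note that $b(\bl)=\sum_{t,x}\rho_{t,x}(\psi(\bl))$.

Let $\psi\ne0$ be aperiodic. Choose a segment $(l;c]$ of maximal length in
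$\psi$ such that $(l;cq^{-1}]$ does not occur in $\psi$. Let $l_0<l$ be the
largest length of a segment of $\psi$ with tail $cq^{-1}$, or $0$ if there is
none. Let $\psi^\flat$ be obtained by shortening all the segments with tail $c$
and length greater than $l_0$, and let $a\ge1$ be their number.

The multisegment $\psi^\flat$ is aperiodic. Indeed, the new segments are of the
form $(j;cq^{-1}]$ with $j\ge l_0$. For $j=l_0$ this segment already occurred
in $\psi$, and for $j>l_0$ the segment $(j;c]$ does not occur in $\psi^\flat$.
We can therefore define a word by induction: $w(\psi)$ is $w(\psi^\flat)$
followed by a \emph{block} of $a$ letters $c$. Let $w(\psi)!$ be the product of
the factorials of the block lengths.

In a standard tableau with residue sequence $w(\psi)$, the nodes belonging to
one block lie in distinct rows and columns, since $q\ne1$, and they can be
numbered in any order. So the number of such tableaux of shape $\bl$ is
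$w(\psi)!\,W(\bl,\psi)$ for an integer $W(\bl,\psi)$.

\begin{lem}\label{words}
If $W(\bl,\psi)\ne0$, then $\psi(\bl)\le\psi$. If $\bl$ is FLOTW, then
$W(\bl,\psi(\bl))=1$.
\end{lem}
\begin{proof}
We use induction on the size. Suppose that $W(\bl,\psi)\ne0$. Then we can
remove $a$ nodes of residue $c$ from the ends of distinct rows of $\bl$ to get
a multipartition $\bm$ with $W(\bm,\psi^\flat)\ne0$. By induction
$\psi(\bm)\le\psi^\flat$. Write $\psi'=\psi(\bl)$. For $x\ne c$,
$$
\rho_{t,x}(\psi')=\rho_{t,x}(\psi(\bm))\le\rho_{t,x}(\psi^\flat)
=\rho_{t,x}(\psi).
$$
For $t\le l_0$,
\begin{equation}\label{small}
\rho_{t,c}(\psi')\le\rho_{t,c}(\psi(\bm))+a\le\rho_{t,c}(\psi^\flat)+a
=\rho_{t,c}(\psi).
\end{equation}
For $t>l_0$, equation \eqref{rho} and the case $x\ne c$ give
$$
\rho_{t,c}(\psi')\le\rho_{t-1,cq^{-1}}(\psi')\le\rho_{t-1,cq^{-1}}(\psi)
=\rho_{t,c}(\psi).
$$
This proves the first claim.

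Now let $\bl$ be FLOTW and $\psi=\psi(\bl)$. Then \eqref{small} is an equality
for $t=l_0$, so all the removed nodes lie in rows of length greater than $l_0$.
There are exactly $a$ such rows ending in the residue $c$, so there is at most
one choice for $\bm$. It remains to check that shortening these rows gives an
FLOTW multipartition. The row below one of them is strictly shorter, since
otherwise it would end in $cq^{-1}$ and be longer than $l_0$. So we obtain a
multipartition $\bm$. If two nonempty rows compared in \eqref{cyl} have the
same length, they give the same segment, and both or neither are shortened. So
\eqref{cyl} holds for $\bm$. Finally, $\psi(\bm)=\psi^\flat$ is aperiodic, and
$W(\bm,\psi^\flat)=1$ by induction.
\end{proof}

\begin{prop}\label{triangular}
There is a bijection $\bl\mapsto D^{\bl}$ from $\Phi_n$ to $\Irr\cH_n^F$ such
that, for $\bl\in\Phi_n$,
$$
\overline{S^{\bl}}=[D^{\bl}]+\sum_{b(\bm)>b(\bl)}d_{\bl,\bm}[D^{\bm}].
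$$
Moreover, $D^{\xi\bl}\simeq(D^{\bl})^{\theta(\xi)}$ for $\xi\in C'$.
\end{prop}
\begin{proof}
Let $L$ be simple and $\bm\in\Phi_n$. The generalized eigenspace of
$(X_1,\dots,X_n)$ on $L$ for the word $w(\psi(\bm))$ is a module over the tensor
product of the affine Hecke algebras of the blocks. By Theorem \ref{GV}(1), its
dimension is $w(\psi(\bm))!\,u(L,\bm)$ with $u(L,\bm)\in\Z_{\ge0}$. Thus
$$
W(\bl,\psi(\bm))=\sum_L[\overline{S^{\bl}}:L]\,u(L,\bm).
$$
For $\bl=\bm$ the left side is $1$. So exactly one $L$ contributes, and it
occurs once in $\overline{S^{\bm}}$. We call it $D^{\bm}$. If $D^{\bm}$ occurs
in $\overline{S^{\bl}}$ with $\bl\in\Phi_n$, then $W(\bl,\psi(\bm))\ne0$. By
Lemma \ref{words} we get $\psi(\bl)\le\psi(\bm)$, so that $\bl=\bm$ or
$b(\bl)<b(\bm)$. It follows that $\bm\mapsto D^{\bm}$ is injective, and it is
bijective by Theorem \ref{AJL}.

Finally, $D^{\bl}$ is the only constituent of $\overline{S^{\bl}}$ that occurs
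in no $\overline{S^{\bm}}$ with $\bm\in\Phi_n$ and $b(\bm)>b(\bl)$. This
description is compatible with twisting by $C'$.
\end{proof}

\subsection{Proof of Theorem \ref{basic}}
By Lemma \ref{clifford} and Proposition \ref{triangular}, the set
$\Irr\cH_{r,p,n}$ is partitioned according to the $C'$-orbits on $\Phi_n$, the
part of $\bl$ being the set of summands of $\Res D^{\bl}$. The set $\mathcal B$
is partitioned in the same way. Indeed, if $\bl,\bm\in\Phi_n$ lie in one
$C''$-orbit, then $\overline{S^{\bl}}=\overline{S^{\bm}}$, and so $\bl=\bm$.

Fix $\bl\in\Phi_n$. No $\bm$ with $b(\bm)>b(\bl)$ lies in the orbit of $\bl$.
So each summand $E$ of $\Res D^{\bl}$ occurs exactly once in
$\Res\overline{S^{\bl}}$. It therefore occurs in $\overline V$ for exactly one
summand $V$ of $\Res S^{\bl}$. The map $E\mapsto V$ commutes with conjugation
by $X_1$, which acts transitively on both sets of summands. Hence this map is
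surjective and
\begin{equation}\label{divides}
|C_{\bl}|\ \text{ divides }\ \kappa(D^{\bl}).
\end{equation}
By Theorem \ref{classification},
$$
\sum_{\bl\in\Phi_n}|C_{\bl}|=\sum_{L\in\Irr\cH_n^F}\kappa(L)
=\sum_{\bl\in\Phi_n}\kappa(D^{\bl}).
$$
So \eqref{divides} is an equality for every $\bl$, and $E\mapsto V$ is a
bijection. Let $V\mapsto E^V$ be its inverse. Then $E^V$ occurs once in
$\overline V$, and it is the only summand of $\Res D^{\bl}$ that occurs there.
All other constituents of $\overline V$ come from modules $D^{\bm}$ with
$b(\bm)>b(\bl)$. \qed

\section{Type $D_n$ in characteristic two}

Let $\ell=2$, $r=p=2$ and $F=X^2-1=(X-1)^2$. Then $\cH_{2,2,n}$ is the
Iwahori--Hecke algebra $\cH(D_n)$, and $e$ is odd or infinite. The set $\Phi_n$
consists of the bipartitions $(\lambda,\mu)$ of $n$ with aperiodic multisegment
and
$$
\lambda_j\ge\mu_j\ge\lambda_{j+e}\qquad(j\ge1).
$$
The second inequality is omitted if $e=\infty$. A pair $(\lambda,\lambda)$
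satisfies these conditions exactly when $\lambda$ is $e$-regular. We denote the
simple modules of the generic algebra by $V^{[\lambda,\mu]}$, for
$\lambda\ne\mu$, and $V^{[\lambda,\pm]}$.

\begin{cor}
Let $\ell=2$, $q\ne1$ and $n\ge2$.
\begin{enumerate}
\item For $(\lambda,\mu)\in\Phi_n$, the module $L(\psi(\lambda,\mu))$ remains
simple over $\cH(D_n)$ if $\lambda\ne\mu$, and splits into two simple modules
if $\lambda=\mu$. Every simple $\cH(D_n)$-module arises exactly once in this
way.
\item The $V^{[\lambda,\mu]}$ with $(\lambda,\mu)\in\Phi_n$ and
$\lambda\ne\mu$, together with the $V^{[\lambda,\pm]}$ for the $e$-regular
partitions $\lambda$ of $n/2$, form a unitriangular basic set.
\item The number of simple $\cH(D_n)$-modules is the coefficient of $x^n$ in
$$
\prod_{e\nmid j}\frac1{1-x^j}
\prod_{j\not\equiv0,\pm1\bmod e+2}\frac1{1-x^j}
\;+\;\prod_{e\nmid j}\frac1{1-x^{2j}}.
$$
For $e=\infty$, the three products run over $j\ge1$, $j\ge2$ and $j\ge1$.
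\end{enumerate}
\end{cor}
\begin{proof}
Here $C'$ is trivial, so (1) and (2) are Theorems \ref{classification} and
\ref{basic}. By (1), the number in (3) is $|\Phi_n|$ plus the number of
$e$-regular partitions of $n/2$. The latter gives the last product.

Let $e<\infty$. The series $\sum_n|\Phi_n|x^n$ is the principally specialized
character of highest weight $2\Lambda_0$ in type $A^{(1)}_{e-1}$. By
\cite[\S10.10]{Kac}, it is the product over the positive roots $\alpha$,
counted with multiplicity, of
$(1-x^{(2\Lambda_0+\rho,\alpha)})/(1-x^{(\rho,\alpha)})$, where $\rho$ is the
Weyl vector. In the numerator, $1-x^j$ occurs $e-1$ times if $j\equiv0,\pm1$
modulo $e+2$, and $e-2$ times otherwise. In the denominator it occurs $e-1$
times if $e$ divides $j$, and $e$ times otherwise. This gives the first term.
The case $e=\infty$ follows by taking $e>n$.
\end{proof}

\begin{exmp}
For $e=\infty$ and $n=2,3,4,5,6$, we obtain $4$, $5$, $12$, $16$, $32$ simple
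modules. The corresponding numbers in characteristic zero are $4$, $5$, $13$,
$18$, $37$. The first two values agree, as they must, since $D_2=A_1\times A_1$
and $D_3=A_3$. For $n=2$, the module that splits is the Kato module
$L(1^2)$. Its summands are the two characters that send $(T_1,T_1')$ to
$(q,-1)$ and to $(-1,q)$.
\end{exmp}

\begin{thebibliography}{FLOTW}

\bibitem[Ar]{Ar} S. Ariki, Representation theory of a Hecke algebra of
$G(r,p,n)$, J. Algebra 177 (1995).

\bibitem[AJL]{AJL} S. Ariki, N. Jacon and C. Lecouvey, The modular branching
rule for affine Hecke algebras of type $A$, Adv. Math. 228 (2011).

\bibitem[AK]{AK} S. Ariki and K. Koike, A Hecke algebra of
$(\Z/r\Z)\wr\mathfrak S_n$ and construction of its irreducible representations,
Adv. Math. 106 (1994).

\bibitem[AM]{AM} S. Ariki and A. Mathas, The number of simple modules of the
Hecke algebras of type $G(r,1,n)$, Math. Z. 233 (2000).

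\bibitem[Be]{Be} D. Benson, Spin modules for symmetric groups, J. London Math.
Soc. 38 (1988).

\bibitem[Bo]{Bo} C. Bowman, The many integral graded cellular bases of Hecke
algebras of complex reflection groups, Amer. J. Math. 144 (2022).

\bibitem[BK]{BK} J. Brundan and A. Kleshchev, Blocks of cyclotomic Hecke
algebras and Khovanov--Lauda algebras, Invent. Math. 178 (2009).

\bibitem[DDX]{DDX} B. Deng, J. Du and J. Xiao, Generic extensions and canonical
bases for cyclic quivers, Canad. J. Math. 59 (2007).

\bibitem[FLOTW]{FLOTW} O. Foda, B. Leclerc, M. Okado, J.-Y. Thibon and
T. Welsh, Branching functions of $A^{(1)}_{n-1}$ and Jantzen--Seitz problem for
Ariki--Koike algebras, Adv. Math. 141 (1999).

\bibitem[Ge]{Ge} M. Geck, On the representation theory of Iwahori--Hecke
algebras of extended finite Weyl groups, Represent. Theory 4 (2000).

\bibitem[GJ]{GJ} G. Genet and N. Jacon, Modular representations of cyclotomic
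Hecke algebras of type $G(r,p,n)$, Int. Math. Res. Not. (2006),
arXiv:math/0409297.

\bibitem[G]{G} I. Grojnowski, Affine $\widehat{\mathfrak{sl}}_p$ controls the
representation theory of the symmetric group and related Hecke algebras,
arXiv:math/9907129.

\bibitem[GV]{GV} I. Grojnowski and M. Vazirani, Strong multiplicity one theorems
for affine Hecke algebras of type $A$, Transform. Groups 6 (2001).

\bibitem[Hu1]{Hu1} J. Hu, Crystal bases and simple modules for Hecke algebra of
type $D_n$, J. Algebra 267 (2003).

\bibitem[Hu2]{Hu2} J. Hu, The number of simple modules for the Hecke algebras of
type $G(r,p,n)$, J. Algebra 321 (2009), arXiv:math/0601572.

\bibitem[Ja]{Ja} N. Jacon, On the parametrization of the simple modules for
Ariki--Koike algebras at roots of unity, J. Math. Kyoto Univ. 44 (2004).

\bibitem[Kac]{Kac} V. Kac, Infinite dimensional Lie algebras, third edition,
Cambridge University Press, 1990.

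\bibitem[Kas]{Kas} M. Kashiwara, Similarity of crystal bases, Contemp. Math.
194 (1996).

\bibitem[Kat]{Kat} S. Kato, Irreducibility of principal series representations
for Hecke algebras of affine type, J. Fac. Sci. Univ. Tokyo Sect. IA 28 (1981).

\bibitem[KT]{KT} A. Kleshchev and P. H. Tiep, Representations of finite special
linear groups in non-defining characteristic, Adv. Math. 220 (2009).

\bibitem[LV]{LV} A. Lauda and M. Vazirani, Crystals from categorified quantum
groups, Adv. Math. 228 (2011).

\bibitem[LTV]{LTV} B. Leclerc, J.-Y. Thibon and E. Vasserot, Zelevinsky's
involution at roots of unity, J. Reine Angew. Math. 513 (1999).

\bibitem[Re]{Re} M. Reineke, Generic extensions and multiplicative bases of
quantum groups at $q=0$, Represent. Theory 5 (2001).

\end{thebibliography}

\end{document}
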